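\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathbb{M}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\Tb}{T_{\mathrm{box}}}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cl}{cl}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

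\title{An $\NSOP_4$ theory without the strong witnessing property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a structure, homogeneous in a finite relational language, whose theory is $\NSOP_4$ and has symmetric Conant-independence, but in which some $1$-type over every model has no least invariant extension in the Kim-dividing order. Hence $\NSOP_4$ does not imply Mutchnik's strong witnessing property. We determine the connected components of the Kim-dividing order for every type in this theory, and show that it has no stationary independence relation over models.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the structure theory for unstable theories rests on some form of Kim's lemma, which says that dividing can be tested along a single generic sequence. Kaplan and Ramsey proved in \cite{KR20} that a theory is $\NSOP_1$ precisely when all invariant Morley sequences in a given type over a model make the same formulas divide. By theorems of Mutchnik \cite{Mut22b} and Chernikov \cite{Che26}, the classes $\NSOP_1$, $\NSOP_2$ and $\NSOP_3$ coincide. The first level of Shelah's hierarchy \cite{She96} which still lacks such a lemma is therefore $\NSOP_4$.

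A candidate was proposed by Mutchnik in \cite{Mut22a}. Adapting the dividing order of Ben Yaacov and Chernikov \cite{BYC14}, he compares the invariant extensions of a type according to the formulas that divide along their Morley sequences. This is the \emph{Kim-dividing order}. A least element is a most generic extension: a formula that divides along it divides along every invariant Morley sequence, that is, it \emph{Conant-divides}. The \emph{strong witnessing property} asks that least elements exist in a coherent way. Mutchnik proves that a theory with this property is simple or $\TP_2$, and he finds least elements in many $\NSOP_4$ theories, including Conant's examples of free amalgamation theories \cite{Con17} and the Hrushovski constructions of Evans and Wong \cite{EW09}. In those cases they come from a stationary independence relation. Miguel-G\'omez \cite{MG24} obtained them from a non-stationary relation for the $\mathbf{H}_4$-free $3$-hypertournament.

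This leaves the problem of whether every $\NSOP_4$ theory has the strong witnessing property, or at least whether a symmetric Conant-independence is always witnessed by a least extension. As recorded in \cite[\S5.2]{MG24}, no counterexample was known. We answer both questions in the negative.

\begin{theorem}\label{thm:main}
There is an $\omega$-categorical theory $\Tb$, with quantifier elimination in a finite relational language, such that:
\begin{enumerate}[(i)]
\item $\Tb$ is $\NSOP_4$, $\SOP_3$ and $\TP_2$.
\item Conant-independence coincides with algebraic independence over models. In particular, it is symmetric.
\item Over every model there is a $1$-type whose Kim-dividing order has at least $2^{\aleph_0}$ connected components. In particular, this type has no least extension, and $\Tb$ does not have the strong witnessing property.
\end{enumerate}
\end{theorem}

The example is built from partitions of products into rectangles. It uses an observation familiar from communication complexity (see \cite{KN97}): two rectangles of a partition may share rows, or share columns, but never both. A Morley sequence of rectangles has to choose between these options, and each choice makes a different formula divide. Usually, two incompatible ways of forcing a relation between two elements produce $\SOP_4$. Here they do not, because a row and a column together determine the rectangle. The construction resembles the generic incidence structures of Conant and Kruckman \cite{CK19}, which are however $\NSOP_1$.

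The same choice obstructs stationarity. It is conjectured in \cite{MG24} that the $\mathbf{H}_4$-free $3$-hypertournament has no stationary independence relation over models. We know of no earlier $\NSOP_4$ theory for which this has been proved.

\begin{theorem}\label{thm:stat}
In $\Tb$, no independence relation over models satisfies right monotonicity, full existence and stationarity.
\end{theorem}

In \S\ref{sec:basic} we define $\Tb$ and construct a family of invariant types. In \S\ref{sec:nsop4} we prove Theorem \ref{thm:main}(i) directly. In \S\ref{sec:order} we show that the types of \S\ref{sec:basic} are least elements of the components of the Kim-dividing order, one for each component, and we deduce parts (ii) and (iii). Theorem \ref{thm:stat} is proved in \S\ref{sec:stat}.

\subsection*{Keywords} $\NSOP_4$, Kim-dividing order, Conant-independence, strong witnessing property

\section{Conventions and preliminaries}

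We write $\bar a$ for a tuple, $AB$ for $A\cup B$, and $\gen{A}$ for the substructure generated by $A$. Given a complete theory, $\M$ is a monster model and $M$ is a small elementary substructure.

\subsection{Fra\"iss\'e's Theorem}

\begin{fact}[{\cite[Theorem 7.4.1]{Hod93}}]\label{fact:fraisse}
Let $\mathcal K$ be a uniformly locally finite class of finite structures in a finite language, with the hereditary, joint embedding and amalgamation properties. Then the theory of the Fra\"iss\'e limit of $\mathcal K$ is $\omega$-categorical and has quantifier elimination.
\end{fact}

\subsection{Classification properties}

\begin{definition}
Let $T$ be a complete theory. Formulas may have parameters.
\begin{enumerate}[(i)]
\item For $n\ge3$, $T$ is $\SOP_n$ if some formula $\varphi(\bar x,\bar y)$ has no directed $n$-cycle, although there is a sequence $(\bar a_i)_{i<\omega}$ with $\models\varphi(\bar a_i,\bar a_j)$ for all $i<j$. Otherwise $T$ is $\NSOP_n$.
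\item $T$ is $\TP_2$ if there are $\varphi(\bar x,\bar y)$ and $(\bar a_{i,j})_{i,j<\omega}$ such that each row $\{\varphi(\bar x,\bar a_{i,j}):j<\omega\}$ is $2$-inconsistent and each path $\{\varphi(\bar x,\bar a_{i,h(i)}):i<\omega\}$, for $h\colon\omega\to\omega$, is consistent.
\end{enumerate}
\end{definition}

\subsection{The Kim-dividing order}

Let $p(\bar y)\in S(M)$. By an \textbf{invariant extension} of $p$ we mean a global $M$-invariant type $q\supseteq p$. A \textbf{Morley sequence} in $q$ is a sequence $(\bar d_i)_{i<\omega}$ with $\bar d_i\models q|_{M\bar d_{<i}}$. It is $M$-indiscernible, and its type over $M$ depends only on $q$. An $\mathcal L(M)$-formula $\varphi(\bar x,\bar y)$ \textbf{divides along} $q$ if $\{\varphi(\bar x,\bar d_i):i<\omega\}$ is inconsistent.

The next two definitions are from \cite{Mut22a}. Conant-dividing first appeared in \cite{KRS19} under the name of strong Kim-dividing.

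\begin{definition}
Let $p=\tp(\bar d/M)$.
\begin{enumerate}[(i)]
\item For an invariant extension $q$ of $p$, let $\cl_K(q)$ be the set of $\mathcal L(M)$-formulas $\varphi(\bar x,\bar y)$ that divide along $q$ and for which $\varphi(\bar x,\bar d)$ is consistent. The \textbf{Kim-dividing order} is the preorder given by $q\le_Kq'$ iff $\cl_K(q)\subseteq\cl_K(q')$.
\item A formula $\varphi(\bar x,\bar d)$ \textbf{Conant-divides} over $M$ if $\varphi$ divides along every invariant extension of $p$. It \textbf{Conant-forks} if it implies a finite disjunction of formulas that Conant-divide.
\item A tuple $\bar a$ is \textbf{Conant-independent} from $\bar d$ over $M$ if no formula of $\tp(\bar a/M\bar d)$ Conant-forks over $M$.
\end{enumerate}
\end{definition}

The \textbf{components} of the Kim-dividing order are the connected components of its comparability graph.

\begin{definition}
A theory has the \textbf{strong witnessing property} if every type over a model $M$ has a global extension $q$ with the following property. For all $\bar b$, $\bar c$ and $\bar a\models q|_{M\bar b}$, there is $\bar c'\equiv_{M\bar a}\bar c$ such that $\tp(\bar a\bar c'/M\bar b)$ is contained in a $\le_K$-least extension of $\tp(\bar a\bar c/M)$.
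\end{definition}

Taking $\bar c$ empty shows that in such a theory every type over a model has a $\le_K$-least extension.

\begin{remark}\label{rem:distinct}
Let $(\bar d_i)_{i<\omega}$ be a Morley sequence in $q$, and let $t$ be an $\mathcal L(M)$-term with $e=t(\bar d_0)\notin M$. Then the elements $t(\bar d_i)$ are pairwise distinct. Otherwise $q$ contains $t(\bar y)=e$, and hence also $t(\bar y)=e'$ for a conjugate $e'\ne e$ of $e$ over $M$.
\end{remark}

\subsection{Independence relations}

An \textbf{independence relation over models} is an $\Aut(\M)$-invariant relation $A\ind_MB$. We consider three properties.
\begin{itemize}
\item \emph{Right monotonicity}: $A\ind_MB$ and $B'\subseteq B$ imply $A\ind_MB'$.
\item \emph{Full existence}: given $\bar a$, $M$ and $B$, some $\bar a'\equiv_M\bar a$ satisfies $\bar a'\ind_MB$.
\item \emph{Stationarity}: if $\bar a\equiv_M\bar a'$, $\bar a\ind_MB$ and $\bar a'\ind_MB$, then $\bar a\equiv_{MB}\bar a'$.
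\end{itemize}

\section{Basic properties}\label{sec:basic}

\subsection{Definition of the theory}

The language $\mathcal L$ has unary predicates $Z$, $X$, $P$, whose elements we call \textbf{directions}, \textbf{points} and \textbf{boxes}. It also has unary functions $-$ and $\pi$, a binary function $f$, a binary relation $I$ and a ternary relation $E$. If $I(x,b)$ holds, we call $x$ a \textbf{neighbour} of $b$. Two points $x,y$ are \textbf{opposite} if $\pi x=-\pi y$. A \textbf{transversal} is a set of directions containing exactly one element of each pair $\{z,-z\}$.

\begin{definition}
Let $T_0$ be the universal theory expressing the following.
\begin{enumerate}[(T1)]
\item The predicates $Z$, $X$, $P$ partition the universe, $-$ is an involution of $Z$ without fixed points, $\pi$ maps $X$ to $Z$, and $I\subseteq X\times P$.
\item $E(z;b,c)$ holds only if $z$ is a direction and $b,c$ are distinct boxes. It is symmetric in $b,c$. For distinct boxes $b,c$, the set $\{z:E(z;b,c)\}$ is a transversal.
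\item If $x$ is a common neighbour of distinct boxes $b,c$, then $E(\pi x;b,c)$.
\item If $x,y$ are opposite points, then $f(x,y)$ is a box with neighbours $x$ and $y$.
\end{enumerate}
On all other inputs, each function returns its first argument.
\end{definition}

By (T2) and (T3), $f(x,y)$ is the \emph{only} box having the opposite points $x,y$ as neighbours. Thus, for each direction $z$, the boxes partition $\pi^{-1}(z)\times\pi^{-1}(-z)$ into rectangles.

The substructure generated by a set $S$ is obtained by closing under $\pi$ and $-$ and adding the boxes $f(x,y)$ for opposite $x,y\in S$. No new points are added. In particular, $T_0$ is uniformly locally finite.

All our constructions of models of $T_0$ start from the following partial data.

\begin{definition}
A \textbf{sketch} consists of $Z,X,P,-,\pi,I$ as in (T1), together with a set of \textbf{prescribed} directions for each unordered pair of distinct boxes. A direction is \textbf{forced} for $b,c$ if it is the direction of a common neighbour of $b$ and $c$. The sketch is \textbf{admissible} if, for all distinct $b,c$, the set of directions that are forced or prescribed for $b,c$ contains no pair $\{z,-z\}$.
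\end{definition}

\begin{lemma}\label{lem:complete}
Let $V$ be an admissible sketch. For each unordered pair of opposite points that are not neighbours of a common box, add a new box having exactly these two neighbours. The resulting sketch is admissible. It becomes a model of $T_0$ once we choose, for each two distinct boxes, any transversal containing their forced and prescribed directions.
\end{lemma}

\begin{proof}
A new box shares at most one neighbour with any other box, and nothing is prescribed for such a pair. This gives admissibility. The chosen transversals define $E$ so that (T2) and (T3) hold. Any two opposite points are now neighbours of exactly one box, which defines $f$.
\end{proof}

We call any such model a \textbf{completion} of $V$.

Consider a family of models of $T_0$, any two of which intersect in a common substructure. Their \textbf{union} is the sketch whose underlying sets, maps and relation $I$ are the unions of those of the members, and in which $z$ is prescribed for $b,c$ iff $E(z;b,c)$ holds in some member.

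\begin{lemma}\label{lem:union}
In such a union:
\begin{enumerate}[(i)]
\item The directions $z$ and $-z$ are never both prescribed for the same boxes.
\item If $b$, $c$ and a common neighbour $x$ lie in a single member, then $\pi x$ is prescribed for $b,c$.
\item If the union is admissible, then every member is a substructure of every completion.
\end{enumerate}
\end{lemma}

\begin{proof}
If $E(z;b,c)$ holds in one member and $E(-z;b,c)$ in another, then $z,-z,b,c$ lie in their intersection, contradicting (T2). For the same reason, the union induces on each member its original relation $I$, so (ii) follows from (T3). For (iii), $E$ is preserved by (T2), and $f$ is preserved because it is determined by $I$ and $\pi$.
\end{proof}

\begin{lemma}\label{lem:sunflower}
Suppose that any two members of the family intersect in the same substructure $A$. Let $b,c$ be distinct boxes of the union.
\begin{enumerate}[(i)]
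\item If $b,c$ lie in a common member, then every direction forced for them is prescribed.
\item Otherwise nothing is prescribed for $b,c$, all their common neighbours lie in $A$, and no two of these are opposite.
\end{enumerate}
In particular, the union is admissible.
\end{lemma}

\begin{proof}
A common neighbour outside $A$ lies in only one member, which must then contain $b$ and $c$. A common neighbour in $A$ lies in all members. This gives (i), by Lemma \ref{lem:union}(ii), and the first two assertions of (ii). In case (ii) we have $b\notin A$, whereas opposite neighbours $x,y\in A$ of $b$ would give $b=f(x,y)\in A$.
\end{proof}

So the finite models of $T_0$ have disjoint amalgamation, including over the empty set. Let $\Tb$ be the theory of their Fra\"iss\'e limit. By Fact \ref{fact:fraisse}, it is $\omega$-categorical and has quantifier elimination. From now on $\M\models\Tb$.

By quantifier elimination and saturation, a small model of $T_0$ extending a substructure $A\subseteq\M$ embeds into $\M$ over $A$. We use this without further comment. Disjoint amalgamation also gives $\acl(S)=\gen S$ for every $S$.

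\begin{remark}\label{rem:relational}
Every element of $\gen{\bar a}$ is generated by at most two entries of $\bar a$. The relations of $\mathcal L$ and the graphs of its functions have arity at most $3$. Hence $\tp(\bar a)$ is determined by the types of the subtuples of $\bar a$ of length at most $6$. There are finitely many such types, and naming them gives a finite relational language in which $\Tb$ has quantifier elimination.
\end{remark}

\subsection{Existence of invariant extensions}\label{sec:invariant}

Fix $M$ and $p=\tp(\bar d/M)$, and let $B=\gen{M\bar d}$. An element $b\in B$ is the value of an $\mathcal L(M)$-term at $\bar d$. Given realisations $\bar d_i$ of $p$, we write $b^i$ for the value of that term at $\bar d_i$.

\begin{definition}
A \textbf{plan} for $p$ is a family $\sigma=(\sigma_b)$, indexed by the boxes $b\in B\setminus M$, in which $\sigma_b$ is a transversal of $Z(M)$ containing the direction of every neighbour of $b$ in $M$.
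\end{definition}

Let $q$ be an invariant extension of $p$, with Morley sequence $(\bar d_i)_{i<\omega}$. By Remark \ref{rem:distinct}, (T2) and (T3), the sets
\[
\sigma(q)_b=\{z\in Z(M):\ \models E(z;b^1,b^0)\}
\]
form a plan $\sigma(q)$. We now show that every plan arises in this way.

Fix distinct boxes $m_0,m_1\in M$, and call a direction $z$ \textbf{positive} if $E(z;m_0,m_1)$. We use these two boxes to settle the remaining choices invariantly. The device of copying values from fixed elements of the base is also used in \cite[\S3.2]{MG24}.

Let $\sigma$ be a plan, and let $N\supseteq M$ be a model of $T_0$ with $N\cap B=M$. By Lemma \ref{lem:sunflower}, the union of $B$ and $N$ is admissible. Let $B\otimes N$ be its completion under the following rule, which applies whenever neither $z$ nor $-z$ is forced or prescribed for two boxes.
\begin{itemize}
\item If the boxes are $b\in B\setminus M$ and $c\in N\setminus M$, and $z\in M$, choose whichever of $z,-z$ lies in $\sigma_b$.
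\item In all other cases, choose the positive one.
\end{itemize}
The common neighbours of $b\in B\setminus M$ and $c\in N\setminus M$ lie in $M$, so their directions already belong to $\sigma_b$. Therefore
\begin{equation}\label{eq:plan}
B\otimes N\models E(z;b,c)\iff z\in\sigma_b
\qquad(b\in B\setminus M,\ c\in N\setminus M,\ z\in M).
\end{equation}

\begin{lemma}\label{lem:qsigma}
There is an invariant extension $q_\sigma$ of $p$ such that, for every small substructure $N$ with $M\subseteq N\subseteq\M$, the restriction $q_\sigma|_N$ is given by the quantifier-free type of $\bar d$ over $N$ in $B\otimes N$. Moreover, $\sigma(q_\sigma)=\sigma$.
\end{lemma}

\begin{proof}
Here we use an abstract copy of $B$ meeting $\M$ in $M$. We first check that $B\otimes N$ is a substructure of $B\otimes N'$ when $N\subseteq N'$.

The new boxes of $B\otimes N$ correspond to the opposite pairs $x\in B\setminus M$, $y\in N\setminus M$ that are not neighbours of a common box of $M$. This condition does not change on passing to $N'$.

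Now let $z,b,c\in B\otimes N$. If $N'$ prescribes $z$ for $b,c$, then $z,b,c\in N$, so $N$ does too. Suppose that $b,c$ have a common neighbour in $N'\setminus N$ of direction $z$. Then $b,c\in N$, because the other boxes of $B\otimes N$ have no neighbours in $N'\setminus N$. Also $z\in N'\cap(B\cup N)=N$. So $z$ is again prescribed by $N$. Thus the same directions of $B\otimes N$ are forced or prescribed for $b,c$ in both constructions, and the rule makes the same remaining choices.

By quantifier elimination, these types therefore cohere to a complete global type $q_\sigma$. Any $g\in\Aut(\M/M)$ induces an isomorphism $B\otimes N\to B\otimes g(N)$ fixing $B$, so $q_\sigma$ is $M$-invariant. The last assertion follows from \eqref{eq:plan}.
\end{proof}

\section{Proof of $\NSOP_4$}\label{sec:nsop4}

\begin{proposition}\label{prop:sop3}
$\Tb$ is $\TP_2$ and $\SOP_3$.
\end{proposition}

\begin{proof}
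Fix a direction $z$. Choose boxes $b_{i,j}$ such that, for distinct indices, $E(z;b_{i,j},b_{i',j'})$ holds iff $i\ne i'$. Consider the formula $I(x,y)\wedge\pi x=z$. Each row is $2$-inconsistent by (T3). Each path is consistent, because adding a point of direction $z$ which is a neighbour of exactly the boxes on the path gives an admissible sketch. So $\Tb$ is $\TP_2$.

For $\SOP_3$ we use a formula of the usual shape (cf.\ \cite[\S2]{Che26}):
\[
\theta(xbc,\,x'b'c'):\quad \pi x=z\wedge I(x,b')\wedge I(x',c)\wedge E(-z;b,c').
\]
Take points $x_i$ of direction $z$ and boxes $b_i,c_i$. For $i<j$, put $I(x_i,b_j)$ and $I(x_j,c_i)$, and prescribe $-z$ for $b_i,c_j$. Such $b_i,c_j$ have no common neighbour, so this sketch is admissible. In a completion, $\theta(x_ib_ic_i,x_jb_jc_j)$ holds for all $i<j$.

On the other hand, a $\theta$-cycle $(x_ib_ic_i)_{i<3}$ would make $x_0$ a common neighbour of $b_1$ and $c_2$ of direction $z$, while $E(-z;b_1,c_2)$. This contradicts (T2) and (T3).
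\end{proof}

\begin{proposition}\label{prop:nsop4}
$\Tb$ is $\NSOP_4$.
\end{proposition}

\begin{proof}
Let $(\bar a_k)_{k<\omega}$ be an indiscernible sequence. We must find a directed $4$-cycle for $\tp(\bar a_0\bar a_1)$. This suffices, since parameters can be absorbed into the tuples.

By indiscernibility, any two of the structures $\gen{\bar a_k}$ intersect in the same substructure $D$, which consists of the values of the terms that are constant along the sequence. For $i\in\mathbb Z/4\mathbb Z$, take copies $A_i$ of $\gen{\bar a_0}$ over $D$ and copies $C_i$ of $\gen{\bar a_0\bar a_1}$ over $D$, so that:
\begin{itemize}
\item $A_i,A_{i+1}\subseteq C_i$ correspond to $\gen{\bar a_0},\gen{\bar a_1}$, respectively;
\item $C_{i-1}\cap C_i=A_i$ and $C_i\cap C_{i+2}=D$.
\end{itemize}
By Lemma \ref{lem:union}(iii) and quantifier elimination, it is enough to show that the union of the $C_i$ is admissible.

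All points of $C_i$ lie in $A_i\cup A_{i+1}$. So the neighbours of a box in $A_i\setminus D$ lie in $A_{i-1}\cup A_i\cup A_{i+1}$. A box outside all the $A_i$ lies in a unique $C_i$, which contains all its neighbours.

\smallskip
\noindent\textbf{Claim.} \emph{If a box $b\notin D$ has opposite neighbours $x,y$, then $b,x,y$ lie in a single $C_i$.}

\smallskip
Up to exchanging $x$ and $y$, the only other possibility is that $b\in A_i\setminus D$, $x\in A_{i+1}\setminus D$ and $y\in A_{i-1}\setminus D$. Then $\pi x=-\pi y$ lies in $A_{i+1}\cap A_{i-1}=D$. Write $b^k,x^k,y^k$ for the corresponding elements of $\gen{\bar a_k}$. We have $I(x^l,b^k)$ and $I(y^k,b^l)$ for all $k<l$. So the opposite points $x^3$ and $y^0$ are neighbours of both $b^1$ and $b^2$. Hence $b^1=b^2$, contradicting $b\notin D$. This proves the claim.

\smallskip
Now let $b,c$ be distinct boxes of the union.

\underline{Case 1}: $b$ and $c$ lie in a common $C_i$. We check that each common neighbour $x$ lies in a single member together with $b$ and $c$.
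\begin{itemize}
\item If $b\in D$, take a member in which $x$ is a neighbour of $c$. The case $c\in D$ is symmetric.
\item If one of the boxes lies in only one member, take that member.
\item If $b,c\in A_j\setminus D$, take a member in which $x$ is a neighbour of $b$.
\item If $b\in A_j\setminus D$ and $c\in A_{j+1}\setminus D$, or vice versa, then $x\in A_j\cup A_{j+1}\subseteq C_j$.
\end{itemize}
By Lemma \ref{lem:union}(i) and (ii), there is no conflict for $b,c$.

\underline{Case 2}: $b$ and $c$ lie in no common member. Then $b,c\notin D$ and nothing is prescribed for them. Suppose that they have opposite common neighbours $x,y$. By the claim, $b,x,y\in C_i$ and $c,x,y\in C_j$ for some $i,j$. Then $x,y$ lie in the common substructure $C_i\cap C_j$, so $b=f(x,y)=c$, a contradiction.
\end{proof}

\section{The Kim-dividing order}\label{sec:order}

\subsection{Dividing along invariant extensions}

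We keep the notation $p=\tp(\bar d/M)$ and $B=\gen{M\bar d}$.

\begin{definition}
Let $\sigma$ be a plan for $p$. A substructure $A$ with $M\subseteq A\subseteq\M$ is \textbf{$\sigma$-compatible} if $A\cap B=M$ and, whenever $x\in A$ is a neighbour of a box $b\in B\setminus M$ and $\pi x\in M$, we have $\pi x\in\sigma_b$.
\end{definition}

\begin{proposition}\label{prop:dividing}
Let $\varphi(\bar x,\bar y)$ be an $\mathcal L(M)$-formula and let $\sigma$ be a plan for $p$. The following are equivalent.
\begin{enumerate}[(i)]
\item There is an invariant extension $q$ of $p$ with $\sigma(q)=\sigma$ along which $\varphi$ does not divide.
\item There is $\bar a\models\varphi(\bar x,\bar d)$ such that $\gen{M\bar a}$ is $\sigma$-compatible.
\item $\varphi$ does not divide along $q_\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
((iii) $\Rightarrow$ (i)) This follows from Lemma \ref{lem:qsigma}.

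((i) $\Rightarrow$ (ii)) Let $(\bar d_i)_{i<\omega}$ be a Morley sequence in $q$ with $\bar d_0=\bar d$. By Ramsey's theorem, compactness and an automorphism, there is $\bar a\models\varphi(\bar x,\bar d)$ such that the sequence is indiscernible over $A=\gen{M\bar a}$.

If $e\in A\cap B$, then $e^1=e^0$ by indiscernibility, so $e\in M$ by Remark \ref{rem:distinct}. If $x\in A$ is a neighbour of a box $b\in B\setminus M$, then it is a common neighbour of $b^0$ and $b^1$. So $E(\pi x;b^1,b^0)$ holds, and $\pi x\in\sigma_b$ provided that $\pi x\in M$.

((ii) $\Rightarrow$ (iii)) Let $A=\gen{M\bar a}$. Take copies $C_t$, for $t<\omega$, of $\gen{AB}$ over $A$, any two of which intersect in $A$. Let $B_t\subseteq C_t$ be the copy of $B$, and let $U$ be the union of the $C_t$. Note that $A\cap B_t=M=B_s\cap B_t$ for $s\ne t$. Define
\[
N_0=M,\qquad N_{t+1}=B_t\otimes N_t,\qquad N=\bigcup_{t<\omega}N_t,
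\]
where the new boxes are chosen outside $U$. Thus $N$ consists of the $B_t$ and of new boxes. Each new box has exactly two neighbours, which are opposite points $x\in B_t\setminus M$ and $y\in B_s\setminus M$ for some $s\ne t$. Moreover, $N\cap C_t=B_t$ is a substructure of both $N$ and $C_t$.

We claim that the union $V$ of $N$ and the $C_t$ is admissible. Let $b,c$ be distinct boxes of $V$.

\underline{Case 1}: one of them, say $b$, is new. Let $x\in B_t\setminus M$ and $y\in B_s\setminus M$ be its neighbours. If $c\in N$, then all forced directions are prescribed, by Lemma \ref{lem:union}(ii), and we are done.

If $c\notin N$, then nothing is prescribed, so it suffices to show that $x$ and $y$ are not both neighbours of $c$. Suppose that they are. Since $x\in C_t\setminus A$ and $y\in C_s\setminus A$, we get $c\in C_t\cap C_s=A$. Also $\pi y=-\pi x\in B_s\cap B_t=M$. Hence the copy $y'\in B_t$ of $y$ is a neighbour of $c$ and is opposite to $x$. But then $c=f(x,y')\in B_t\subseteq N$, a contradiction.

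\underline{Case 2}: $b,c\in U$. Their common neighbours are the same in $V$ as in $U$, so Lemma \ref{lem:sunflower} applies. If $b,c$ lie in a common $C_t$, then all forced directions are prescribed, and we are done.

Otherwise their common neighbours lie in $A$, no two of these are opposite, and only $N$ can prescribe directions for $b,c$. So a conflict requires a common neighbour $x\in A$ with $N\models E(-\pi x;b,c)$. In that case $\pi x\in A\cap N=M$. After exchanging $b$ and $c$ if necessary, we also have $b\in B_t\setminus M$ and $c\in B_s\setminus M$ with $s<t$. Compatibility gives $\pi x\in\sigma_b$, where we identify $B_t$ with $B$. Then \eqref{eq:plan}, applied to $B_t\otimes N_t$, gives $N\models E(\pi x;b,c)$. This contradicts (T2) and proves the claim.

Embed a completion of $V$ into $\M$ over $A$, and let $\bar d_t\in B_t$ be the copy of $\bar d$. Since $N$ is a substructure, $(\bar d_t)_{t<\omega}$ is a Morley sequence in $q_\sigma$. Since each $C_t$ is a substructure, $\bar a\bar d_t\equiv_M\bar a\bar d$ for all $t$. So $\bar a$ realises $\{\varphi(\bar x,\bar d_t):t<\omega\}$.
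\end{proof}

\subsection{Failure of the strong witnessing property}

\begin{theorem}\label{thm:components}
Let $p$ be any type over a model of $\Tb$. Two invariant extensions of $p$ lie in the same component of the Kim-dividing order iff they have the same plan. Every plan $\sigma$ occurs, and $q_\sigma$ is a least element of the corresponding component.
\end{theorem}

\begin{proof}
Every plan occurs by Lemma \ref{lem:qsigma}, and $q_{\sigma(q)}\le_Kq$ by the implication (i) $\Rightarrow$ (iii) of Proposition \ref{prop:dividing}. It remains to show that $q\le_Kq'$ implies $\sigma(q)=\sigma(q')$.

For a box $b=t(\bar d)\in B\setminus M$ and $z\in Z(M)$, let
\[
\varphi_{b,z}(x,\bar y):\quad I(x,t(\bar y))\wedge\pi x=z.
\]
The formula $\varphi_{b,z}(x,\bar d)$ is consistent, since we can add to $B$ a point of direction $z$ which is a neighbour of $b$ only.

Let $(\bar d_i)_{i<\omega}$ be a Morley sequence in $q$. If $z\notin\sigma(q)_b$, then the formulas $\varphi_{b,z}(x,\bar d_i)$ are $2$-inconsistent by (T3). If $z\in\sigma(q)_b$, then $E(z;b^i,b^j)$ holds for all $i\neq j$. So adding to $\gen{M(\bar d_i)_{i<\omega}}$ a point of direction $z$ which is a neighbour of exactly the $b^i$ gives an admissible sketch. Therefore
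\begin{equation}\label{eq:test}
\varphi_{b,z}\in\cl_K(q)\iff z\notin\sigma(q)_b.
\end{equation}
If $q\le_Kq'$, it follows that $\sigma(q')_b\subseteq\sigma(q)_b$ for every $b$. Both sets are transversals, so they are equal.
\end{proof}

\begin{corollary}\label{cor:noleast}
For every $M\models\Tb$, there is a $1$-type $p$ over $M$ whose Kim-dividing order has exactly $2^{|Z(M)|}\ge2^{\aleph_0}$ components. Moreover, given finitely many invariant extensions of $p$, some formula divides along all of them without Conant-dividing.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:complete}, there is a box $b\notin M$ with no neighbours in $M$. Let $p=\tp(b/M)$. Then $\gen{Mb}=M\cup\{b\}$, so the plans for $p$ are just the transversals of the infinite set $Z(M)$. Theorem \ref{thm:components} gives the first assertion.

Given $q_1,\dots,q_k$, choose $z_1,\dots,z_k\in Z(M)$ from distinct pairs $\{z,-z\}$, with $z_j\notin\sigma(q_j)_b$. By \eqref{eq:test}, the formula $\bigwedge_j\varphi_{b,z_j}(x_j,y)$ divides along each $q_j$. It does not divide along $q_\sigma$ if $\sigma_b\supseteq\{z_1,\dots,z_k\}$.
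\end{proof}

In particular, $p$ has no $\le_K$-least extension, so $\Tb$ does not have the strong witnessing property.

\begin{remark}
The failure is visible in two formulas. For $b$ as above and $z\in Z(M)$, neither $\varphi_{b,z}(x,b)$ nor $\varphi_{b,-z}(x',b)$ Conant-divides over $M$. Their conjunction does, although $x$ and $x'$ are different variables, because it implies $f(x,x')=b$.
\end{remark}

\subsection{Conant-independence}

\begin{proposition}\label{prop:conant}
A tuple $\bar a$ is Conant-independent from $\bar d$ over $M$ iff $\acl(M\bar a)\cap\acl(M\bar d)=M$.
\end{proposition}

\begin{proof}
Let $A=\gen{M\bar a}$ and $B=\gen{M\bar d}$, which are the two algebraic closures. Suppose that $s(\bar a)=t(\bar d)\notin M$ for some $\mathcal L(M)$-terms $s,t$. Then $s(\bar x)=t(\bar d)$ Conant-divides by Remark \ref{rem:distinct}.

Conversely, suppose that $A\cap B=M$. A box $b\in B\setminus M$ is not in $A$, so it has no two opposite neighbours in $A$. Hence the directions in $M$ of its neighbours in $A$ are contained in some transversal $\sigma_b$ of $Z(M)$. Since $M\subseteq A$, these transversals form a plan $\sigma$, and $A$ is $\sigma$-compatible. By Proposition \ref{prop:dividing}, no formula of $\tp(\bar a/M\bar d)$ Conant-divides.

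Now suppose that a formula of $\tp(\bar a/M\bar d)$ implies $\bigvee_{i<k}\psi_i(\bar x,\bar e_i)$, and let $B'=\gen{B\bar e_0\dots\bar e_{k-1}}$. Amalgamating $\gen{AB}$ and $B'$ disjointly over $B$ gives $\bar a'\equiv_B\bar a$ with $\gen{M\bar a'}\cap B'=M$. Some $\psi_i(\bar a',\bar e_i)$ holds. By the previous paragraph, applied to $\bar a'$ and $\bar e_i$, this formula $\psi_i(\bar x,\bar e_i)$ does not Conant-divide. So no formula of $\tp(\bar a/M\bar d)$ Conant-forks.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Combine Remark \ref{rem:relational}, Propositions \ref{prop:sop3}, \ref{prop:nsop4} and \ref{prop:conant}, and Corollary \ref{cor:noleast}.
\end{proof}

\begin{remark}
A theory in which Conant-independence is symmetric is $\NSOP_4$, by \cite[Theorem 6.2]{Mut22a}. So Proposition \ref{prop:conant} gives a second proof of Proposition \ref{prop:nsop4}.
\end{remark}

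\section{Failure of stationarity}\label{sec:stat}

A stationary relation would select one plan for each type, and the selection would have to respect the automorphisms of the base. We find a type for which this is impossible.

\begin{lemma}\label{lem:swap}
There are a model $M\prec\M$, a direction $z\in M$, a box $b\notin M$ and $g\in\Aut(\M)$ such that $g(M)=M$, $g(b)=b$ and $g(z)=-z$.
\end{lemma}

\begin{proof}
Let $N\prec\M$ be countable, and choose a box $b$ and a direction $z$ in $N$. Exchanging $z$ and $-z$ is an automorphism of the substructure $\{b,z,-z\}$. It extends to an automorphism of $N$, and then to some $g\in\Aut(\M)$.

Let $M$ be obtained from $N$ by removing $b$ and all its neighbours. Then $M$ is a substructure containing $z$, and $g(M)=M$.

To see that $M\prec N$, let $A\subseteq M$ be a finite substructure, and let $C\supseteq A$ be a finite model of $T_0$ with $b\notin C$. The set $A\cup\{b\}$ is also a substructure. By Lemma \ref{lem:sunflower}, its union with $C$ has a finite completion, in which $b$ has no neighbours. Embedding this completion into $N$ over $A\cup\{b\}$ sends $C$ into $M$. So $M$ has the extension property that characterises the Fra\"iss\'e limit. Hence $M\models\Tb$, and $M\prec N$ by quantifier elimination.
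\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Suppose that $\ind$ has the three properties. Let $M,z,b,g$ be as in Lemma \ref{lem:swap}, and let $p=\tp(b/M)$. Then $g(p)=p$.

Choose a second realisation $b'\ne b$ of $p$, and choose $c\models p$ with $c\ind_Mbb'$. By right monotonicity, $c\ind_Mb$ and $c\ind_Mb'$. At least one of $b,b'$ differs from $c$. So, after applying an automorphism over $M$ if necessary, we have some $c\models p$ with $c\ne b$ and $c\ind_Mb$.

Invariance gives $g(c)\ind_Mb$, and $g(c)$ realises $p$. By stationarity, $g(c)\equiv_{Mb}c$. Therefore
\[
\models E(z;c,b)\iff\ \models E(-z;g(c),b)\iff\ \models E(-z;c,b),
\]
which contradicts (T2).
\end{proof}

Our proof of $\NSOP_4$ depends on a box being algebraic over two opposite neighbours. We do not know whether some algebraicity of this kind is necessary.

\begin{question}
Suppose that $T$ is $\NSOP_4$, has weak elimination of imaginaries, and satisfies $\acl(A)=A$ for all $A$. Does $T$ have the strong witnessing property?
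\end{question}

\end{document}
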